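\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{url}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\rank}{\mathrm{rank}}
\newcommand{\ord}{\mathrm{ord}}
\newcommand{\leg}[2]{\left(\frac{#1}{#2}\right)}

\title{Finiteness of $X_0(15)(\mathbb{Q}(\sqrt{-p}))$ by quadratic reciprocity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Evink has shown that $X_0(15)$ has rank $0$ over $\Q(\sqrt{-p})$ for an explicit set of primes $p$, which makes up seven eighths of the primes with root number $1$. His proof computes $2$-Selmer groups over $\Q$ and over two families of real quadratic fields. We give a short proof of the whole theorem. The rank statement needs only the classical $2$-descent map over $\Q$, a few polynomial identities and quadratic reciprocity for rational integers.
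\end{abstract}

\maketitle

\section{Introduction}
The modular curve $X_0(15)$ has genus one and finitely many rational points. By a theorem of Caraiani and Newton \cite[Thm.~1.1]{CN}, if its group of points stays finite over an imaginary quadratic field $F$, then all elliptic curves over $F$ are modular. For $F=\Q(\sqrt{-p})$ with $p$ prime, the parity conjecture permits this finiteness only when $p\equiv 1,2,3,4,5,8\bmod 15$. This paper gives a new proof of the following result on these primes, in which $[a,b,c]\in\{\pm1\}$ is the R\'edei symbol of \cite{Ste}.

\begin{theorem}[{Evink \cite[Thm.~1.1]{Evi}}]\label{thm:main}
The rank of $X_0(15)$ over $\Q(\sqrt{-p})$ is $0$ for every prime $p$ of one of the following three types.
\begin{enumerate}[(i)]
\item $p\not\equiv 1\bmod 8$ and $p\equiv 1,2,3,4,5,8\bmod 15$.
\item $p\equiv 1\bmod 8$ and $p\equiv 1,4\bmod 15$, with $[-1,10,p]=-1$.
\item $p\equiv 1\bmod 8$ and $p\equiv 2,8\bmod 15$, with $[-1,2,p]=1$.
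\end{enumerate}
These primes have relative density $7/8$ in the set of primes $p\equiv 1,2,3,4,5,8\bmod 15$.
\end{theorem}

Both R\'edei symbols are ordinary Legendre symbols. Let $(c,k)$ be $(2,1)$ or $(10,3)$, so that $c=k^2+1$, and let $p\equiv1\bmod 8$ be a prime modulo which $c$ is a square. The definition in \cite[\S7]{Ste} then reads\footnote{The symbol records whether $p$ splits completely in a field $\Q\bigl(\sqrt{-1},\sqrt c,\sqrt{t(k+\sqrt{-1})}\bigr)$, with $t$ a square-free integer, that is unramified at the primes not dividing $c$. So $t$ divides $c$, is a square modulo $p$, and may be dropped. The same description is given in \cite[\S1]{Evi}.}
\begin{equation}\label{eq:symbol}
[-1,c,p]=\leg{k+i}{p},\qquad\text{where } i\in\F_p,\ i^2=-1.
\end{equation}
Either choice of $i$ may be used, as $(k+i)(k-i)=c$. We need nothing about R\'edei symbols beyond \eqref{eq:symbol}.

The proof in \cite{Evi} first determines the $2$-Selmer group of the twist $X_0(15)_{-p}$ from tables of local images. This settles type (i), but only bounds the rank by $2$ for types (ii) and (iii). Those are treated by further Selmer group computations over $\Q(\sqrt p)$ and $\Q(\sqrt{17p})$, which use R\'edei reciprocity and the ranks of the twists by $-1$ and $-17$. It is remarked in \cite[\S5]{Evi} that one could instead evaluate the Cassels--Tate pairing by the method of \cite{Cas}. Such evaluations are made for other curves in \cite{WZ,LX}, and Smith \cite[Thm.~3.2]{Smi} describes in general how the pairing varies under twisting.

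Our proof uses no Selmer groups, no pairing and no descent over a larger field. A point of infinite order on $X_0(15)_{-p}$ gives an integer solution of the equation \eqref{eq:quartic} or of the system \eqref{eq:system} below. Congruences modulo $3$, $5$ and $8$ exclude this for type (i), with no separate treatment of $p=2,3,5$. For the other two types, the solution itself supplies a square root of $c$ or of $-1$ modulo $p$. With this square root, quadratic reciprocity evaluates \eqref{eq:symbol}, and the sign is opposite to the one assumed.

The idea of applying quadratic reciprocity to the coordinates of a hypothetical solution goes back to Lind and Reichardt, see \cite{AL}. It is applied to twists of the congruent number curve by Lemmermeyer and Mollin \cite{LM}, see also \cite{Lem}. Our normalisation by $2$-torsion points and our density count are essentially those of \cite{Evi}. What we add is the direct evaluation of the symbols in Propositions \ref{prop:first} and \ref{prop:second}.

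Section \ref{sec:descent} recalls the descent map and proves three short lemmas. Theorem \ref{thm:main} is proved in section \ref{sec:rank}, and section \ref{sec:remarks} contains examples and comments on the scope of the argument.

\section{2-descent and quadratic reciprocity}\label{sec:descent}
Let $C$ be an elliptic curve $dy^2=(x-e_1)(x-e_2)(x-e_3)$ with $d,e_1,e_2,e_3\in\Q$. The map
\[
\delta:C(\Q)\to(\Q^*/\Q^{*2})^3,\qquad (x,y)\mapsto\bigl(d(x-e_1),\,d(x-e_2),\,d(x-e_3)\bigr)
\]
is a homomorphism with kernel $2C(\Q)$, see \cite[Prop.~X.1.4]{Sil}. The product of the three entries is trivial, and at a point of order $2$ this rule defines the entry that would otherwise be zero. By Mordell's theorem the image of $\delta$ has order $2^{2+\rank(C/\Q)}$. So $C$ has rank $0$ if this image lies in a group of order $4$.

We use without comment that a rational number $w$ is an integer if $mw^2$ is an integer for some square-free integer $m$.

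\begin{lemma}\label{lem:coprime}
Let $p$ be a prime and $m$ a square-free integer prime to $p$. If $u^2-mv^2=\pm pw^2$ in integers with $\gcd(u,v)=1$, then $\gcd(u,m)=1$ and $p\nmid uv$.
\end{lemma}
\begin{proof}
A prime dividing both $u$ and $m$ would divide the left side exactly once, although it differs from $p$. If $p$ divided one of $u$ and $v$, it would divide the other.
\end{proof}

\begin{lemma}\label{lem:qr}
Let $p\equiv1\bmod 8$ be a prime. Suppose that $pw^2\equiv az^2\bmod n$ for integers $a,w,z$ and $n\neq0$ with $\gcd(az,n)=1$.
\begin{enumerate}[(a)]
\item If $a=1$, then every divisor of $n$, of either sign, is a non-zero square modulo $p$.
\item If $n$ is odd and positive, then $\leg np$ equals the Jacobi symbol $\leg an$.
\end{enumerate}
\end{lemma}
\begin{proof}
An odd prime $\ell\mid n$ does not divide $pw^2$, and $\leg{\ell}{p}=\leg p\ell=\leg a\ell$ by quadratic reciprocity. Moreover $-1$ and $2$ are squares modulo $p$.
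\end{proof}

For $c=2$ the next lemma is a variant of the classical criteria in \cite{BC}. The second identity in its proof is the usual one behind the symmetry $[a,b,c]=[b,a,c]$, compare \cite[\S5]{Ste}.

\begin{lemma}\label{lem:symbol}
Let $p\equiv 1\bmod 8$ be a prime and $c\in\{2,10\}$. If $cv^2-u^2=pw^2$ in integers, with $u,v$ positive and coprime, then $[-1,c,p]=\leg vp$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem:coprime} we have $p\nmid uv$, so $\rho=u/v$ is a square root of $c=k^2+1$ in $\F_p$. Since
\[
pw^2=v^2+(kv+u)(kv-u),
\]
Lemma \ref{lem:qr}(a) shows that $kv+u=v(k+\rho)$ is a non-zero square in $\F_p$. In $\F_p$ we also have
\[
2(k+i)(k+\rho)=(k+i+\rho)^2.
\]
As $2$ is a square, the non-zero elements $k+i$, $k+\rho$ and $v$ have the same quadratic character.
\end{proof}

\section{$X_0(15)$ and rank computations}\label{sec:rank}
Write $E=X_0(15)$. Putting $(x,y)=(4X-12,\,8Y+4X+4)$ in the standard model $Y^2+XY+Y=X^3+X^2-10X-10$ of \cite[15.a5]{LMFDB} gives the first equation below. Twisting by $-p$ and changing the sign of $x$ gives the second.
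\[
E:\ y^2=x(x+16)(x+25),\qquad\qquad E_{-p}:\ py^2=x(x-16)(x-25).
\]
We order the entries of $\delta$ as the factors are ordered here. Every real affine point of $E_{-p}$ has $x\geq0$. On both curves, translation by $(0,0)$ sends $x$ to $400/x$, and so preserves the square class of $x$.

\begin{lemma}\label{lem:shape}
Let $P=(x,y)$ be a rational point of $E$ or $E_{-p}$ with $x>0$ and $y\neq0$. In the case of $E_{-p}$, assume that $\ord_p(x)$ is even. After replacing $P$ by $P+(0,0)$ if necessary, we have
\[
x=cr^2/s^2,\qquad c\in\{1,2,5,10\},
\]
where $r,s$ are coprime positive integers and $r$ is odd if $c$ is even.
\end{lemma}
\begin{proof}
Let $\ell\nmid10$ be a prime, different from $p$ in the case of $E_{-p}$. If $\ord_\ell(x)\ne0$, then the cubic has valuation $\ord_\ell(x)$ or $3\,\ord_\ell(x)$, so $\ord_\ell(x)$ is even. Hence the square-free part $c$ of $x$ divides $10$. One of $x$ and $400/x$ has $2$-adic valuation at most $2$, which gives the last assertion.
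\end{proof}

The following fact is classical, and we include its proof for completeness.

\begin{proposition}\label{prop:base}
The curve $E$ has rank $0$ over $\Q$.
\end{proposition}
\begin{proof}
The elements $\delta(-16,0)=(-1,-1,1)$ and $\delta(20,180)=(5,1,5)$ generate a group $H$ of order $4$. It contains $\delta(E[2])$, since $\delta(0,0)$ is trivial. Suppose that $\delta(P)\notin H$. Translating by these two points, we may assume that $x(P)$ is positive with even valuation at $5$. Then Lemma \ref{lem:shape} applies with $c\in\{1,2\}$.

If $c=2$, then $(r^2+8s^2)(2r^2+25s^2)$ is a square congruent to $2+s^2$ modulo $4$, which is impossible. If $c=1$, then $\delta(P)=(1,b,b)$, where $b>0$ is the common square-free part of $r^2+16s^2$ and $r^2+25s^2$. It divides $9r^2$ and $9s^2$, while $3\nmid r^2+16s^2$. So $b=1$, a contradiction.
\end{proof}

From now on $p$ is a prime of type (i), (ii) or (iii). In particular
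\begin{equation}\label{eq:excluded}
p\not\equiv 7,11,13,14\bmod 15,
\end{equation}
and if $p\equiv 1\bmod 8$, then $p$ has type (ii) or (iii). By quadratic reciprocity, $3$ and $5$ are both squares modulo a prime of type (ii), and both non-squares modulo a prime of type (iii).

\begin{proposition}\label{prop:first}
If $(x,y)\in E_{-p}(\Q)$ has $y\neq0$ and $\ord_p(x)$ even, then $x$ is a square.
\end{proposition}
\begin{proof}
Write $x=cr^2/s^2$ as in Lemma \ref{lem:shape}, so that $p\nmid c$, and suppose that $c\in\{2,5,10\}$. With $w=ys^3/(cr)$, the equation of $E_{-p}$ becomes
\begin{equation}\label{eq:quartic}
(cr^2-16s^2)(cr^2-25s^2)=cpw^2.
\end{equation}
The left side equals $(cr^2+20s^2)^2-c(9rs)^2$. So if we define positive integers $g,u,v$ by
\[
gu=9rs,\qquad gv=r^2+\tfrac{20}{c}s^2,\qquad\gcd(u,v)=1,
\]
then
\begin{equation}\label{eq:norm}
cv^2-u^2=p(w/g)^2,
\end{equation}
and $\gcd(u,c)=1$ by Lemma \ref{lem:coprime}.

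If $c\in\{2,5\}$, both factors on the left of \eqref{eq:quartic} are congruent to $-(r^2+s^2)\not\equiv0$ modulo $3$, so $p\equiv2\bmod3$. If $c\in\{5,10\}$, then \eqref{eq:norm} gives $p\equiv\pm1\bmod 5$. Thus $c=5$ would force $p\equiv11,14\bmod15$, contrary to \eqref{eq:excluded}.

So $c$ is even. Then $r$ is odd, and hence so are $g$ and $v$. As $u$ is prime to $c$, both $u$ and $s$ are odd too. Now \eqref{eq:norm} gives $p\equiv c-1\equiv1\bmod 8$, and Lemma \ref{lem:symbol} yields
\[
[-1,c,p]=\leg vp.
\]

\textbf{Case 1:} $c=10$. Here $p\equiv\pm1\bmod5$, so $p$ has type (ii), and $2$, $3$, $5$ are squares modulo $p$. The number $gv=r^2+2s^2$ is prime to $rs$, so $g\mid9$. Since $p$ divides one of the factors on the left of \eqref{eq:quartic},
\[
10gv=10r^2+20s^2\equiv 36s^2\ \text{ or }\ 45s^2\mod p.
\]
Hence $v$ is a square modulo $p$ and $[-1,10,p]=1$, contradicting (ii).

\smallskip
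\textbf{Case 2:} $c=2$. Here $p\equiv 2\bmod3$, so $p$ has type (iii). The odd number $gv=r^2+10s^2$ is prime to $3s$. A prime factor of $g$ therefore divides $r$, and so equals $5$. Thus $v\equiv gv\equiv3\bmod4$. Reducing \eqref{eq:norm} modulo $v$ and using Lemma \ref{lem:qr}(b), we find
\[
[-1,2,p]=\leg vp=\leg{-1}{v}=-1,
\]
contradicting (iii).
\end{proof}

\begin{proposition}\label{prop:second}
Let $P=(x,y)\in E_{-p}(\Q)$ with $y\ne0$. If $\delta(P)=(1,b,b)$ for a square-free integer $b$ prime to $p$, then $b=1$.
\end{proposition}
\begin{proof}
There are $R,S,T\in\Q^*$ with $x=pS^2$, $x-16=pbR^2$ and $x-25=pbT^2$. They satisfy $S^2-bR^2=p(4/p)^2$ and $25bR^2-9S^2=b(4T)^2$. Scaling $(R,S)$ to a pair $(r,s)$ of coprime integers, we obtain non-zero integers with
\begin{equation}\label{eq:system}
s^2-br^2=pw^2,\qquad 25br^2-9s^2=bt^2.
\end{equation}
Lemma \ref{lem:coprime} gives $\gcd(s,b)=1$, and the second equation gives $b\mid 9s^2$. So $b\in\{\pm1,\pm3\}$.

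Suppose that $b=\pm3$. The first equation shows that $p\equiv1\bmod 3$. The second gives $s^2\equiv bt^2\bmod5$, so $5\mid s$, because $\pm3$ are non-squares modulo $5$. Then $pw^2\equiv-br^2$ is a non-square modulo $5$. Thus $p\equiv7,13\bmod 15$, contrary to \eqref{eq:excluded}.

Suppose that $b=-1$, so that
\[
r^2+s^2=pw^2,\qquad (5r)^2+(3s)^2=t^2.
\]
We have $t^2\equiv r^2+s^2=pw^2\bmod 8$ and $4\nmid r^2+s^2$. Hence $t$ and $r+s$ are odd, and $p\equiv1\bmod8$. By Lemma \ref{lem:qr}(a), applied with $n=r$ and with $n=s$,
\begin{equation}\label{eq:divisors}
\text{every divisor of $rs$ is a non-zero square modulo $p$.}
\end{equation}
We evaluate \eqref{eq:symbol} using $i=s/r\in\F_p$.

\smallskip
\textbf{Case 1:} $p$ has type (ii). As $2$, $3$, $5$ are squares modulo $p$, it follows from \eqref{eq:divisors} and
\[
(5r+3s+t)(5r+3s-t)=30rs
\]
that both factors on the left are non-zero squares modulo $p$. Since $t^2\equiv16r^2\bmod p$, one of these factors reduces to $9r+3s=3r(3+i)$. As $3r$ is a square modulo $p$, we get $[-1,10,p]=1$, contradicting (ii).

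\smallskip
\textbf{Case 2:} $p$ has type (iii). Now $3$ and $5$ are non-squares modulo $p$, so neither divides $rs$, by \eqref{eq:divisors}. Hence $5r$ and $3s$ are coprime, and the odd number $n=|5r-3s|$ is prime to $5r$. From $t^2\equiv2(5r)^2\bmod n$ we get $\leg2n=1$, that is, $n\equiv\pm1\bmod8$. Since $5r-3s\equiv5(r+s)\bmod 8$, the number $m=|r+s|$ satisfies $m\equiv\pm3\bmod8$. We have $pw^2\equiv2r^2\bmod m$, and $r+s=r(1+i)$ in $\F_p$. So \eqref{eq:divisors} and Lemma \ref{lem:qr}(b) give
\[
[-1,2,p]=\leg mp=\leg2m=-1,
\]
contradicting (iii).
\end{proof}

For the density we use Chebotar\"ev's theorem \cite[Ch.~I, \S2.2]{Ser}: if $M/\Q$ is a finite Galois extension, the primes with Frobenius in a given conjugacy class $\mathcal C$ have natural density $\#\mathcal C/[M:\Q]$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Splitting $E(\Q(\sqrt{-p}))\otimes\Q$ into eigenspaces for complex conjugation gives
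\[
\rank(E/\Q(\sqrt{-p}))=\rank(E/\Q)+\rank(E_{-p}/\Q).
\]
The first term is $0$ by Proposition \ref{prop:base}. For the second, consider the group $H=\delta(E_{-p}[2])$ of order $4$, which is generated by
\[
\delta(25,0)=(p,p,1)\qquad\text{and}\qquad\delta(0,0)=(1,-p,-p).
\]
Suppose that $P\in E_{-p}(\Q)$ has $\delta(P)\notin H$. Then all points of $P+E_{-p}[2]$ are affine with $y\neq0$. The $x$-coordinates of $P$ and $P+(25,0)$ differ by a factor $p$ up to squares. One of them has even valuation at $p$, so it is a square by Proposition \ref{prop:first}. The other point then has image $(1,b,b)$ for a square-free integer $b$. Adding $(0,0)$ if necessary, we may assume that $p\nmid b$. Proposition \ref{prop:second} now gives $b=1$, contradicting $\delta(P)\notin H$. So $\delta$ has image $H$, and $\rank(E_{-p}/\Q)=0$.

We turn to the density. The primes $p>5$ with $p\equiv1,2,3,4,5,8\bmod15$ fill $16$ classes modulo $120$, each of density $1/32$. Twelve of these consist of primes of type (i). The others are $1$ and $49$, for which we take $(c,k)=(10,3)$, and $17$ and $113$, for which we take $(c,k)=(2,1)$.

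Fix one of these four classes and view it as an automorphism $\sigma$ of $K=\Q(\zeta_{120})$. It fixes $\sqrt{-1}$ and $\sqrt c$. Put $\beta=k+\sqrt{-1}$ and $M=K(\sqrt\beta)$. Then $M/\Q$ is Galois, because $\beta\bar\beta=c$ is a square in $K$. Also $M\ne K$. Indeed, otherwise $\Q(\sqrt\beta)$ would be Galois over $\Q$, which would make $\beta\bar\beta=c$ a square in $\Q(\sqrt{-1})$. So $\sigma$ has two lifts to $M$. One fixes both $\sqrt\beta$ and $\sqrt{\bar\beta}$, and the other negates both. As $K/\Q$ is abelian, each lift is therefore a conjugacy class by itself. By \eqref{eq:symbol} the two lifts are the Frobenius elements of the primes in our class with $[-1,c,p]=1$ and with $[-1,c,p]=-1$, respectively. Each sign thus occurs for half of the primes in the class, and the relative density is $(12+4\cdot\frac12)/16=7/8$.
\end{proof}

\section{Concluding remarks}\label{sec:remarks}
The signs found in the four cases of section \ref{sec:rank} can be checked on primes outside Theorem \ref{thm:main}, for which the equations do have solutions. The table lists such solutions $(r,s)$.
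\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c|c|c}
p & c & \text{equation \eqref{eq:quartic}} & \text{system \eqref{eq:system} with } b=-1 & [-1,c,p]\\
\hline
17 & 2 & (5,1) & (1,4) & \leg{1+4}{17}=-1\\
241 & 10 & (19,17) & (27,200) & \leg{3+64}{241}=1
\end{array}
\]

Our argument concerns rational points only. It does not recover the separate results of \cite[Thms.~1.3--1.5]{Evi} on Tate--Shafarevich groups, which compare Theorem \ref{thm:main} with a $4$-descent.

As noted in \cite{Evi}, Theorem \ref{thm:main} and \cite[Thm.~1.1]{CN} show that all elliptic curves over $\Q(\sqrt{-p})$ are modular when $p$ has type (i), (ii) or (iii). A recent preprint \cite{OAI} announces modularity over every imaginary quadratic field. That statement would contain this application, but not the determination of the rank, and we have not used it.

\end{document}
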